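# Sum rule approach to the sine–Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two exact sum rules for the soliton form factor are used to constrain the spectrum of the quantum sine–Gordon model for all $\beta^2\in(0,8\pi)$. One is the familiar spectral sum rule. The other follows from current algebra on a light ray and controls spacelike momentum transfer. Neither involves integrability or a truncation, so both hold for nonintegrable perturbations. In the absence of bound states, they bound the distance from the free Thirring model in terms of $\beta^2/4\pi-1$, the factor that controls the flow equation expansion. They also force a breather to exist for $\beta^2<0.999\times4\pi$, within $0.1\%$ of the best possible threshold, and we bound its binding energy. For gapped $O(N)$ theories without bound states, the same argument raises the lower bound on the current central charge to $0.999$.

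## I. Introduction

### A. Motivation

In a strong-coupling problem, the particles seen at low energies can have little in common with the fields in the Hamiltonian. The sine–Gordon model is a standard example. Its bosonic field gives rise to solitons and, for $\beta^2<4\pi$, to their neutral bound states, the breathers. This spectrum is known from integrability [1], but almost any perturbation destroys integrability. One would therefore like to know which features of the spectrum can be established without it, and how accurately.

Kehrein [2] addressed this question with Wegner's flow equations [3]. He found that $\beta^2$ flows to $4\pi$, where the solitons are free Thirring fermions [4]. This gives an accurate soliton spectrum, with corrections that carry a factor $\beta^2/4\pi-1$. Three points were left open. The size of the corrections is not bounded, the breathers are missing, and the scheme breaks down for $\beta^2<2\pi$. The last range is precisely the one in which higher harmonics of the potential become relevant and make the model nonintegrable.

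Later methods that avoid integrability reproduce the breather masses well [5,6], but they are numerical and treat one potential at a time. For nonintegrable potentials there are also perturbative and semiclassical results [7,8].

Statements that hold for every interaction come from the form factor bootstrap [9]. The work closest to ours is that of Córdova, Correia, Georgoudis and Vuignier [10]. They minimized the central charge $K$ of a conserved current over gapped $O(N)$ theories without bound states. Their numerical lower bounds are $K\ge0.904$ for $N=7$ and $K\ge0.951$ for large $N$. They expect the true minimum to be the free fermion value $K=1$.

In this paper we add a constraint at spacelike momenta and solve the resulting problem analytically. We consider

$$H=\int dx\left(\frac12\Pi^2+\frac12(\partial_x\phi)^2+\sum_{n\ge1}u_n\cos n\beta\phi\right),\tag{1}$$

where the sum runs over the relevant harmonics, $n^2\beta^2<8\pi$. The couplings $u_n$ need not be small. The central charge of the topological current is $K=\beta^2/4\pi$. Our main result, Eq. (21), is an inequality that bounds the deviation from free solitons by $K-0.999$. For $K<0.999$ it cannot be satisfied, and a breather must appear.

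We work in a massive phase and use the standard properties of relativistic field theory listed in Sects. III.A and IV.C. We do not derive the gap itself or its dependence on the $u_n$. No approximation is made beyond these assumptions.

### B. Outline

Sect. II defines the current and recalls the exact results used for comparison. Sect. III derives the two sum rules. They are combined in Sect. IV.A, and the breather threshold follows in IV.B. Sects. IV.C and IV.D deal with the breather masses, and IV.E with the expansion parameter. Sect. V contains the conclusions. Technical steps are collected in the Appendix.

## II. Sine–Gordon model

### A. Definition

We take the continuum limit of (1) at fixed $\beta$. The topological current and its central charge are

$$j^\mu=\frac{\beta}{2\pi}\epsilon^{\mu\nu}\partial_\nu\phi,\qquad K=\frac{\beta^2}{4\pi}.\tag{2}$$

We write $j^+=j^0+j^1$ and $P^\pm=P^0\pm P^1$. The Källén–Lehmann representation reads

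$$\langle j^+(x)j^+(0)\rangle=\frac1\pi\int d\rho(s)\int\frac{d\Theta}{4\pi}\,(P^+)^2e^{-iP\cdot x},\qquad \int d\rho=K,\tag{3}$$

with $P^\pm=\sqrt s\,e^{\pm\Theta}$. The measure $\rho/K$ is the spectral measure of $\phi$, normalized by the canonical commutator.

Only the current enters below. Our results therefore apply to any massive theory with a conserved $U(1)$ current, with $K$ defined by (3) [11].

### B. Integrable structure

For the pure cosine potential, put $\xi=K/(2-K)$ and let $M$ be the soliton mass. The breather masses are [1]

$$m_n=2M\sin(n\pi\xi/2),\qquad n\xi<1.\tag{4}$$

The soliton form factor, in the normalization of Eq. (7) below, is [12]

$$G=\frac{\cosh(\vartheta/2)}{\cosh(\vartheta/2\xi)}\exp\int_0^\infty\frac{dx}{x}\,\frac{\sinh\frac{(1-\xi)x}{2}}{\sinh\frac{\xi x}{2}\cosh\frac x2}\,\frac{1-\cos(x\vartheta/\pi)}{2\sinh x}.\tag{5}$$

These formulas serve only as checks.

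## III. Sum rule approach

### A. General concepts

We make three assumptions.

**(A1) Massive phase.** The vacuum is unique up to $\phi\to\phi+2\pi/\beta$, there is a mass gap, and the states are scattering states of particles. The lightest charged particle is the soliton, with charge 1 and mass $M$. There are finitely many particle species below $2M$.

We normalize soliton states of rapidity $\theta$ by $\langle\theta'|\theta\rangle=4\pi\delta(\theta-\theta')$. Current conservation gives

$$\langle p'|j^\mu(0)|p\rangle=(p+p')^\mu F(t),\qquad t=-4M^2\sinh^2(\vartheta/2),\tag{6}$$

where $\vartheta$ is the rapidity difference and $F(0)=1$. It is convenient to use

$$G=\sqrt{1-t/4M^2}\;F(t),\tag{7}$$

since $G\equiv1$ for a free Dirac fermion.

**(A2) Analyticity and crossing.** $F(t)$ is real analytic and polynomially bounded. Its only singularities are the poles and cuts on the positive axis due to the states that $j^\mu$ creates from the vacuum. Its boundary value for $t>4M^2$ gives the amplitude for creating a soliton–antisoliton pair.

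This is the usual assumption of the form factor bootstrap [9,10]. Anomalous thresholds do not arise, because the soliton is the lightest charged particle.

For the third assumption we restrict the current to a light ray:

$$J(v)=j^+(x^0=v,\,x^1=-v),\qquad a(q)=\int dv\,e^{iqv}J(v).$$

For $q>0$ the operator $a(q)$ lowers $P^+$ by $q$. Eq. (3) gives

$$\langle J(v)J(0)\rangle=\frac{K}{4\pi^2}\int_0^\infty dq\,q\,e^{-iqv},$$

independently of the mass spectrum.

**(A3) Current algebra.** For $q,q'>0$ the $a(q)$ are boson operators with

$$[a(q),a^\dagger(q')]=Kq\,\delta(q-q'),\qquad [a(q),a(q')]=0.\tag{8}$$

For the model (1) this is the canonical light-front commutator [13]. The Appendix recalls why it holds whenever $K$ is finite.

Two generalizations are immediate. If the lightest charged particle has charge $Q$, one replaces $K$ by $K/Q^2$. If phases are added to the harmonics in (1), then (6) acquires a part that is odd in $\vartheta$. This part is imaginary for spacelike $t$ and changes sign when the members of a pair are interchanged. It therefore only adds positive terms to both sum rules. We will need an even potential only in Sect. IV.C.

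### B. Timelike sum rule

Consider a pair with relative rapidity $\theta$, so that $s=4M^2\cosh^2(\theta/2)$. By (A2), $j^+(0)$ creates it with an amplitude of modulus $P^+|\tanh(\theta/2)F(s)|$. We insert these states in (3), with measure $d\Theta\,d\theta/(4\pi)^2$. This gives

$$T[G]\equiv\frac14\int_{-\infty}^\infty d\theta\,\frac{|G(s+i0)|^2}{\cosh^2(\theta/2)}=K-w.\tag{9}$$

Here $w\ge0$ is the weight in $\rho$ of all states other than a single pair.

### C. Light-ray sum rule

The second sum rule says that the quanta of $J$ inside a soliton cannot carry more momentum than the soliton itself. The idea is that of the momentum sum rule of the parton model. We are not aware of an earlier use of it as a bound on $G$.

Label soliton states $|p)$ by $p=P^+$, with $(p'|p)=\delta(p-p')$. From (6) and (7),

$$(p'|a(q)|p)=\delta(p-p'-q)\,\frac{p+p'}{2\sqrt{pp'}}\,F=\delta(p-p'-q)\,G(\vartheta),\qquad e^{-\vartheta}=1-\frac qp.\tag{10}$$

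Divide the $q$-axis into cells $(i\eta,(i+1)\eta)$ with $i=1,2,\dots$. In each cell choose an orthonormal basis of functions $f_{il}$, and put

$$b_{il}=\int dq\,f_{il}(q)\,\frac{a(q)}{\sqrt{Kq}}.$$

By (8) these are independent oscillators. The operator $b_{il}$ lowers $P^+$ by at least $i\eta$.

Let $\psi$ be a normalized soliton wave packet with $P^+\le p_0$, and select finitely many oscillators. If $\psi$ has a nonzero component with occupation numbers $n_{il}$, then $\prod b_{il}^{\,n_{il}}\psi\neq0$. Since $P^+\ge0$, this requires $\sum i\eta\,n_{il}\le p_0$. We average over the occupation numbers and then include all oscillators:

$$\sum_{i,l}i\eta\,\|b_{il}\psi\|^2\le p_0.\tag{11}$$

The left side can only decrease if we keep just the one-soliton part of $b_{il}\psi$, which is given by (10). We sum over $l$ with Parseval's identity and let $\eta\to0$:

$$\frac1K\int dp\,|\psi(p)|^2\int_0^pdq\,G(\vartheta)^2\le p_0.$$

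Now substitute $q=p(1-e^{-\vartheta})$ and concentrate $\psi$ near $p_0$. The result is

$$L[G]\equiv\int_0^\infty d\vartheta\,e^{-\vartheta}\,G(\vartheta)^2\le K.\tag{12}$$

This inequality is sharp. The free fermion saturates both (9) and (12), because $T[1]=L[1]=1$.

Eq. (5) provides two further checks. To first order in $\varepsilon=1/\xi-1$ it gives

$$\ln G=\frac\varepsilon2\left(\frac\vartheta2\coth\frac\vartheta2-1-\vartheta\tanh\frac\vartheta2\right).$$

Hence $L[G]=1-\varepsilon/2+O(\varepsilon^2)$, which equals $K$ to this order. For $\beta\to0$ one has $G\simeq1/\cosh(\vartheta/2\xi)$, so that $L[G]\simeq2\xi\simeq K$. Thus (12) is also saturated in the classical limit.

### D. Mapping to the unit disk

Following the method of unitarity bounds of Meiman and Okubo [14], we map the plane cut along $t\ge4M^2$ onto the disk $|z|<1$:

$$z=\frac{\sqrt{1-t/4M^2}-1}{\sqrt{1-t/4M^2}+1},\qquad h(z)=\sqrt{1-z}\;G.\tag{13}$$

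Then $h(0)=1$. The cut becomes the unit circle, on which $|1-z|=2/\cosh(\theta/2)$ and $|dz|=d\theta/\cosh(\theta/2)$. Therefore

$$T[G]=\frac\pi4\oint\frac{|dz|}{2\pi}\,|h(z)|^2.\tag{14}$$

If $F$ has only poles below $4M^2$, then $h$ with its poles subtracted lies in the Hardy space $H^2$ (see the Appendix). We may thus use Parseval's identity for its Taylor coefficients.

The spacelike axis becomes $z=\tanh^2(\vartheta/4)\in[0,1)$. We define

$$\overline G\equiv\int_0^\infty d\vartheta\,e^{-\vartheta}G=\int_0^1h\,d\sigma,\qquad d\sigma=e^{-\vartheta}\cosh(\vartheta/4)\,d\vartheta.\tag{15}$$

The moments $\sigma_n=\int z^nd\sigma$ are evaluated in the Appendix. We need

$$\sigma_0=\frac{16}{15},\qquad\sigma_1=\frac{32}5-2\pi,\qquad\Sigma\equiv\sum_{n\ge1}\sigma_n^2=2\,\mathcal C-\frac\pi{24}-\frac{379}{225}=0.01658705\ldots\tag{16}$$

Here $\mathcal C=0.91596559\ldots$ is Catalan's constant.

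## IV. Solution of the sum rules

### A. Combination of the sum rules

Suppose that the current creates no state with mass below $2M$. Then $h$ has no singularities in the disk. Eq. (14) alone gives $K\ge\frac\pi4h(0)^2=\pi/4$. The function attaining this value is $G=(1-z)^{-1/2}$. It grows at spacelike momenta and violates (12), so the two sum rules should be used together.

For $0<\lambda<1$ we define the norm

$$\|f\|^2=\lambda T[f]+(1-\lambda)L[f],\tag{17}$$

and denote the corresponding real scalar product by $(\cdot,\cdot)$. With $g=G-1$, Eqs. (9) and (12) give

$$1+2(1,g)+\|g\|^2=\|G\|^2\le K-\lambda w.\tag{18}$$

The key point is that the linear term almost vanishes for a suitable $\lambda$. Since $g$ vanishes at $z=0$, we can write

$$\sqrt{1-z}\;g=\sum_{n\ge1}g_nz^n,\qquad\sqrt{1-z}=1-\sum_{n\ge1}d_nz^n.$$

Eqs. (14) and (15) then give

$$T[g]=\frac\pi4\sum_{n\ge1}g_n^2,\qquad(1,g)=\sum_{n\ge1}g_n\left[(1-\lambda)\sigma_n-\frac\pi4\lambda d_n\right].\tag{19}$$

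Two sums are needed. From $T[1]=1$ we have $\sum d_n^2=4/\pi-1$. From $\int\sqrt{1-z}\,d\sigma=1$ we have $\sum d_n\sigma_n=\sigma_0-1=1/15$. The Cauchy–Schwarz inequality now yields

$$(1,g)^2\le\delta_\lambda\,\lambda T[g]\le\delta_\lambda\|g\|^2,$$

where

$$\lambda\,\delta_\lambda=\frac4\pi(1-\lambda)^2\,\Sigma-\frac2{15}\lambda(1-\lambda)+\left(1-\frac\pi4\right)\lambda^2.\tag{20}$$

From now on we fix $\lambda=6/25$. The three terms in (20) are then $0.0121985$, $-0.0243200$ and $0.0123611$. Hence

$$\delta_\lambda=0.000998\ldots<\delta\equiv10^{-3}.$$

We insert $(1,g)\ge-\sqrt\delta\,\|g\|$ in (18) and complete the square:

$$\boxed{\;\frac6{25}\,w+\left(\|G-1\|-\sqrt\delta\,\right)^2\;\le\;\frac{\beta^2}{4\pi}-0.999\;}\tag{21}$$

*This inequality is our main result.* It holds for every potential for which the current creates no state below $2M$.

### B. Breather threshold

The left side of (21) is nonnegative. For $K<0.999$ the current must therefore create a state with mass below $2M$. This state is neutral. It cannot contain charged particles, since at least two would be needed. The lightest neutral particle, whose mass we call $m$, thus obeys

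$$m<2M\qquad\text{whenever}\qquad\beta^2<0.999\times4\pi.\tag{22}$$

The pure cosine potential has no breather at $\beta^2=4\pi$, so $0.999$ cannot be replaced by a number larger than 1.

Eq. (22) covers the whole range $\beta^2<2\pi$, and hence every nonintegrable model (1) that satisfies (A1). It also shows that no diagonal Hamiltonian containing only solitons, such as that of Ref. [2], can be exact in the range (22).

For an $O(N)$ theory without bound states, we use the $SO(2)$ subgroup that rotates two components of the vector multiplet. Its current creates no state below $2M$. Its central charge is the one studied in Ref. [10], normalized to 1 for free Majorana fermions. Therefore

$$K\ge0.999\qquad\text{for every }N\ge2.$$

For $N=7$, Ref. [10] finds a numerical solution of its constraints with $K=0.971$. Our bound excludes this solution, so (12) contains information that those constraints do not.

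### C. Binding energy

We now bound $m$ quantitatively. Suppose that

$$m=2M\cos(a/2),\qquad0<a<\pi/2,$$

so that $m>\sqrt2M$. Then there is no continuum below $2M$. The neutral particles below $2M$ have masses $m_n=2M\cos(a_n/2)$ with $a_n\le a$. They give poles of $h$ at $z=-r_n$, where

$$r_n=\frac{1-\sin(a_n/2)}{1+\sin(a_n/2)}\;\ge\;r\equiv\frac{1-\sin(a/2)}{1+\sin(a/2)}.$$

To control the residues we use the soliton–antisoliton reflection amplitude $R(\theta)$. We assume its standard properties [15,16].

**(A4) Reflection amplitude.** $R$ is meromorphic in $0<\operatorname{Im}\theta<\pi$ and polynomially bounded in $s$. It obeys $R(i\pi-\theta)=R(\theta)$, and $|R|\le1$ for real $\theta$. Its only poles are the bound state poles at $\theta=ia_n$ and their crossed images. Up to a sign common to all $n$,

$$R\simeq\frac{i\,\Gamma_n^2}{4M^2\sinh\theta\,(m_n^2-s)}\simeq\frac{i\kappa_n}{\theta-ia_n},\qquad\kappa_n=\frac{\Gamma_n^2}{8M^4\sin^2a_n}.$$

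Here $\Gamma_n$ is the real coupling of particle $n$ to the pair.

#### 1. Residues

Let $\langle0|j^\mu|n\rangle=f_n\epsilon^{\mu\nu}P_\nu$, so that particle $n$ has weight $w_n=\pi f_n^2$ in $\rho$. Near its pole, the pair creation amplitude has modulus $|f_n\Gamma_nP^+/(m_n^2-s)|$. Comparison with Sect. III.B gives

$$|G|\simeq\frac{|f_n\Gamma_n|\cos(a_n/2)}{|m_n^2-s|}.$$

At the pole, $|z\,dt/dz|=2M^2\cos(a_n/2)\sin a_n$. The residue $c_n$ of $h$ therefore satisfies

$$(c_n/r_n)^2=\frac2\pi\,(1+r_n)\,w_n\kappa_n.\tag{23}$$

By crossing, $R$ is a meromorphic function of $\zeta=-i\sinh\theta$ in the right half-plane. Its residues at $\zeta=\sin a_n$ are $\kappa_n\cos a_n$. It is bounded at infinity by the Phragmén–Lindelöf theorem. Integrating $R/(\zeta+\sin a)^2$ along the imaginary axis, where $|R|\le1$, gives

$$\sum_n\frac{\kappa_n\cos a_n}{(\sin a_n+\sin a)^2}\le\frac1{2\sin a},\qquad\text{hence}\qquad\sum_n\kappa_n\le2\tan a.\tag{24}$$

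#### 2. Mass bound

Write

$$h=\sum_{j\ge0}h_jz^j+\sum_n\frac{c_n}{z+r_n}.$$

On the unit circle the pole terms contain only negative powers of $z$. Eqs. (9) and (14) therefore imply

$$\frac\pi4\sum_jh_j^2+\sum_nw_n\le K.$$

Define $I(r)=\int r\,d\sigma/(r+z)$. Since $h(0)=1$, we have for any real $\gamma$

$$1-\gamma\overline G=(1-\gamma\sigma_0)h_0-\gamma\sum_{j\ge1}\sigma_jh_j+\sum_n\frac{c_n}{r_n}\,\big[1-\gamma I(r_n)\big].\tag{25}$$

We take $3/4\le\gamma\le1$. The Appendix shows that in this range

$$(1+r_n)\big[1-\gamma I(r_n)\big]^2\le E(r)\equiv(1+r)\left(1-\frac{\gamma\sigma_0r}{r+\bar z}\right)^2,\qquad\bar z=\frac{\sigma_1}{\sigma_0}=0.109514\ldots$$

It also shows that $E$ is decreasing.

On the left of (25) we use $\overline G\le\sqrt K$, which follows from (12). On the right we use the Cauchy–Schwarz inequality together with (23) and (24). This gives

$$\frac1{\sqrt K}\le\gamma+\frac2{\sqrt\pi}\Big[(1-\gamma\sigma_0)^2+\gamma^2\Sigma+E(r)\tan a\Big]^{1/2}.\tag{26}$$

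The right side increases with $a$, so (26) is an upper bound on $m$. It holds regardless of the number of bound states.

For $a=\pi/6$ and $\gamma=9/10$, the right side is $1.148<2/\sqrt3$. For $a=\pi/3$ and $\gamma=1$, it is $1.376<\sqrt2$. Therefore

$$m<1.94\,M\quad\text{for }\beta^2\le3\pi,\qquad\qquad m<\sqrt3\,M\quad\text{for }\beta^2\le2\pi.\tag{27}$$

As $\beta\to0$, the bound decreases to $\sqrt2M$.

For small $a$ and $\gamma=0.761$, Eq. (26) gives $K\ge0.999-0.77a+O(a^2)$. The binding energy $2M-m\simeq Ma^2/4$ thus grows at least quadratically with the distance from the threshold. This is the same power as in (4), for which $K=1-a/2\pi+O(a^2)$. Unlike (22), these mass bounds are not close to saturation for the cosine potential.

### D. Small $\beta$

The sum rules also reproduce the scale $1/\beta^2$ of the semiclassical spectrum. Suppose that $F$ has only simple poles below $4M^2$, at $t=m_n^2$. This is the case whenever $m\ge M$. Define

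$$X_n=\sqrt{4M^2/m_n^2-1},\qquad X=\sum_nX_n.$$

Slit the disk along $[0,1)$ and put $y=\sqrt z$ with $\operatorname{Im}y>0$. The function

$$B=\prod_n\frac{1+iX_n\tau}{1-iX_n\tau},\qquad\tau=\frac{2y}{1+y^2},$$

is analytic in the slit disk, vanishes at the poles of $h$, and has modulus 1 on the boundary. On the two banks of the slit, $B=e^{\pm i\Phi}$ with $0\le\Phi\le4X|y|$. Cauchy's theorem gives

$$1=\oint\frac{dz}{2\pi iz}\,hB+\frac1\pi\int_0^1\frac{dz}z\,h\sin\Phi.\tag{28}$$

By (9) and (14), the first term is at most $2\sqrt{K/\pi}$ in modulus. For the second term we write (12) as

$$4\int_0^1dy\,\frac{1-y}{(1+y)^3}\,G^2\le K.$$

By the Cauchy–Schwarz inequality, the square of the second term is then at most

$$\frac K{\pi^2}\int_0^1dy\,(1+y)^4\,\frac{\sin^2\Phi}{y^2}.$$

We use $|\sin\Phi|\le\min(1,4Xy)$. For $4X\le1$ the integral is at most $31/5$. For $4X\ge1$ it is at most $8X+4\ln4X+28/3$. In both cases

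$$\frac1{\sqrt K}\le\frac2{\sqrt\pi}+\frac1\pi\big[8X+4\ln(1+4X)+10\big]^{1/2}.\tag{29}$$

Since $X_n<2M/m_n$, this implies

$$\sum_n\frac M{m_n}\ge\frac X2\ge\frac{\pi^3}{4\beta^2}\,\big(1-O(\beta)\big).$$

If $m\ge M$, then every $X_n\le\sqrt3$. So for small $\beta$ and any potential, either there is a neutral particle lighter than the soliton, or there are at least $(8.9-O(\beta))/\beta^2$ breathers.

### E. Expansion parameter

Finally, we return to theories without bound states, such as the cosine potential with $4\pi\le\beta^2<8\pi$. In Ref. [2] the corrections to the free Thirring description are proportional to $\beta^2/4\pi-1$, with unknown prefactors. Eq. (21) gives explicit error bounds:

$$w\le\frac{25}6\left(\frac{\beta^2}{4\pi}-0.999\right),\qquad\|G-1\|\le0.032+\left(\frac{\beta^2}{4\pi}-0.999\right)^{1/2}.\tag{30}$$

The first inequality bounds the total weight of all states beyond a single pair in the propagator of $\phi$. The second bounds the deviation of the soliton form factor from that of a free fermion. Both are integrated over all momenta, so they include the crossover region. Neither contains the running coupling.

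The square root in (30) reflects the true behavior. Near threshold, Eq. (5) becomes $G\simeq\theta/(\theta-i\pi\varepsilon)$. This gives $\|G-1\|^2\simeq\lambda\pi^2(K-1)/2$ as $K\to1^+$.

## V. Conclusions

We have combined the spectral sum rule (9) with the light-ray sum rule (12). The resulting inequality (21) uses neither integrability nor a perturbative expansion. It gives explicit error bounds for the free Thirring description of the solitons. It also establishes a breather for all $\beta^2<0.999\times4\pi$, including the nonintegrable range $\beta^2<2\pi$ in which the flow equations fail. Eqs. (26) and (29) constrain the breather masses.

The interval $0.999\le K<1$ remains undecided for general theories. We have therefore come within $0.1\%$ of the bound $K\ge1$ expected in Ref. [10], but have not proved it. Phases with several inequivalent vacua have not been treated. The mass bounds could presumably be sharpened by adding (12) to the full numerical bootstrap.

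## Appendix: Properties of the current and its form factor

### 1. Commutator on the light ray

The following argument is of the type due to Lüscher and Mack [17]. For finite $K$, Eq. (3) shows that $J(v)$ has a finite two-point function after smearing in $v$ alone. Distinct points of the ray are limits of spacelike separated points. Locality therefore gives

$$[J(v),J(v')]=\sum_nO_n(v')\,\delta^{(n)}(v-v').$$

Boosts act on the ray as dilations. Under them $J$ has weight 1, and $O_n$ has weight $1-n$.

The operator $P^+$ is nonnegative and vanishes only on the vacuum. The connected two-point function of a field of weight $\Delta$ is thus proportional to $\int_0^\infty dq\,q^{2\Delta-1}e^{-iqv}$. For $\Delta\le0$ this measure is not integrable at $q=0$, so its coefficient must vanish. By the Reeh–Schlieder property the field is then a constant, which is zero unless $\Delta=0$.

Only a constant $O_1$ and the field $O_0$ remain. The latter vanishes because the commutator is antisymmetric. The two-point function fixes $O_1$ and gives (8).

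### 2. Boundary values

Subtract the poles from $h$. By polynomial boundedness, the remainder grows at most like a power of $1/(1-|z|)$. Its boundary value is therefore a distribution without negative Fourier modes. Away from $z=\pm1$, this distribution agrees with a function that is square integrable by (9).

The difference between the two is supported at $z=\pm1$. Its Fourier coefficients have the form $p_1(n)+(-1)^np_2(n)$ with polynomials $p_1,p_2$. They must tend to zero as $n\to-\infty$, so $p_1=p_2=0$. The remainder thus belongs to $H^2$.

### 3. Integrals

With $u=e^{-\vartheta/4}$ one has

$$d\sigma=2u^2(1+u^2)\,du,\qquad z=\left(\frac{1-u^2}{1+u^2}\right)^2.$$

Elementary integration over $0<u<1$ gives $\sigma_0$ and $\sigma_1$ in (16), and also

$$I(1)=\int_0^1du\,\frac{u^2(1+u^2)^3}{1+u^4}=\frac{16}5-\frac\pi{\sqrt2}<1.$$

For $\Sigma$ we start from

$$\sum_{n\ge0}\sigma_n^2=\iint\frac{d\sigma\,d\sigma'}{1-zz'}.$$

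Put $x=(\vartheta+\vartheta')/4$ and $y=(\vartheta-\vartheta')/4$. Then

$$1-zz'=\frac{\cosh x\cosh y}{\cosh^2(\vartheta/4)\cosh^2(\vartheta'/4)},\qquad 2\cosh\frac\vartheta4\cosh\frac{\vartheta'}4=\cosh x+\cosh y,$$

and therefore

$$\sum_{n\ge0}\sigma_n^2=2\int_0^\infty dx\,e^{-4x}\int_0^xdy\left[\frac{\cosh^2x}{\cosh y}+3\cosh x+3\cosh y+\frac{\cosh^2y}{\cosh x}\right].$$

Without the prefactor 2, the four terms give

$$\frac7{45}-\frac\pi{48},\qquad\frac{17}{75},\qquad\frac15,\qquad\frac1{30}+\mathcal C-\frac89.$$

In the first term one integrates over $x$ first. In the last one uses $\frac12\int_0^\infty dx\,xe^{-4x}/\cosh x=5^{-2}-7^{-2}+\dots$. Subtracting $\sigma_0^2=256/225$ from twice the sum gives (16).

It remains to justify the bound by $E(r)$. The function $I$ is increasing, and Jensen's inequality bounds it from below:

$$\frac{\sigma_0r}{r+\bar z}\le I(r)\le I(1)<1.$$

For $0\le\gamma\le1$ this gives $(1+r_n)[1-\gamma I(r_n)]^2\le E(r_n)$. The condition $E'(r)\le0$ reads

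$$(r+\bar z)(r+\bar z-\gamma\sigma_0r)\le2\gamma\sigma_0\bar z\,(1+r).$$

For $\gamma\ge3/4$ we have $\gamma\sigma_0\ge4/5$, so it suffices that

$$(r+\bar z)\left(\frac r5+\bar z\right)\le\frac85\,\bar z\,(1+r).$$

The left side is convex and the right side is linear. The inequality holds at $r=0$, and at $r=1$, where the two sides are $0.343$ and $0.350$. It therefore holds on $[0,1]$, and $E(r_n)\le E(r)$.
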